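\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of resilience of connectivity\\ in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Haller and Truji\'c proved that with high probability, at every step $m \geq
  (\frac16 + o(1)) n \log n$ of the random graph process, the largest component
  cannot be disconnected by deleting at most a $(\frac12 - o(1))$-fraction of
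  the edges at each vertex. We give a short, self-contained proof of this
  theorem. It consists of one binomial tail estimate and one union bound over
  trees, and it needs no information about the degree sequence. The same
  estimate yields their companion theorem on $k$-connectivity of the $k$-core.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Connectivity was the subject of the first paper of Erd\H{o}s and
R\'enyi~\cite{ER} on random graphs. Half a century later, Sudakov and
Vu~\cite{SV} began the systematic study of {\em local resilience}, which asks
how much damage must be allowed at each vertex before a graph can be made to
lose a given property. In sparse random graphs the degrees vary widely, so the
damage is best measured as a proportion of the degree.

\begin{definition}[resilience]
  Let $\cP$ be an increasing graph property and $\alpha \in [0, 1]$. A graph $G$
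  is {\em $\alpha$-resilient} with respect to $\cP$ if $G - H$ has $\cP$
  whenever $H$ is a spanning subgraph of $G$ with $\deg_H(v) \leq \alpha
  \deg_G(v)$ at every vertex $v$. It is {\em $(\alpha, k)$-resilient} if this
  holds for all such $H$ that leave $G - H$ with minimum degree at least $k$.
\end{definition}

The {\em random graph process} $\{G_m\}$ is obtained by listing the edges of
$K_n$ in a uniformly random order and letting $G_m$ consist of the first $m$ of
them. Write $\tau_k$ for the first step at which the minimum degree reaches $k$.
With high probability\footnote{That is, with probability tending to $1$ as $n
\to \infty$; we abbreviate this to w.h.p.} $\tau_1 = (\frac12 + o(1)) n \log
n$~\cite{ER}, and Bollob\'as and Thomason~\cite{BT} showed that w.h.p.\
$G_{\tau_1}$ is already connected. Resilient versions of such hitting time
results were found by Montgomery~\cite{M} for Hamiltonicity, independently by
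Nenadov, Steger, and Truji\'c~\cite{NST} for Hamiltonicity and perfect
matchings, and then by Haller and Truji\'c~\cite{HT} for connectivity. This note
gives a simpler proof of the theorems of Haller and Truji\'c.

\subsection{The results}

The main theorem concerns the largest component of $G_m$, called the {\em
giant}.

\begin{theorem}[Haller and Truji\'c~\cite{HT}]\label{thm:conn}
  Fix $\eps > 0$. With high probability, simultaneously for all $m \geq \frac{1
  + \eps}{6} n \log n$, the giant of $G_m$ is $(1/2 - \eps)$-resilient with
  respect to connectivity.
\end{theorem}

Both constants, $1/6$ and $1/2$, are best possible; for this we refer
to~\cite{HT}. For higher connectivity the giant is replaced by the {\em
$k$-core}, the graph that remains when vertices of degree less than $k$ are
deleted one at a time for as long as possible.

\begin{theorem}[Haller and Truji\'c~\cite{HT}]\label{thm:k-conn}
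  Fix $\eps > 0$ and an integer $k \geq 2$. With high probability,
  simultaneously for all $m \geq \frac{1 + \eps}{6} n \log n$, the $k$-core of
  $G_m$ is $(1/2 - \eps, k)$-resilient with respect to $k$-connectivity.
\end{theorem}

The hitting time results of~\cite{HT} are the cases $m = \tau_1$ and $m =
\tau_k$, since $G_{\tau_1}$ is w.h.p.\ its own giant and $G_{\tau_k}$ is its own
$k$-core.

The proof in~\cite{HT}, the only one we know of for the full range of $m$, sorts
the vertices by degree into tiny, atypical, and typical ones. It takes
from~\cite{NST} a three-part lemma saying that the first two kinds are
scattered, deduces that a set cut off by the adversary has many typical
vertices, and contradicts a bound on the edge distribution. Large values of $m$
are handled separately. We do not classify the vertices, and we use neither the
scattering lemma nor the edge distribution bound. Instead we compare the number
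of edges leaving a connected set directly with the number of edges inside it.
These two quantities are independent, so one exponential moment handles the
comparison for all sizes and all densities.

Counting spanning trees in order to bound the edge boundaries of connected sets
is a known technique. The closest instance is in the work of Fountoulakis and
Reed~\cite{FR} on mixing times, where it gives the order of magnitude of the
boundary for all sufficiently large connected sets. Here we need the sharp
ratio, for sets with as few as three vertices. We also use the standard device
of trapping a stretch of the process between two binomial random graphs, as
do~\cite{HT, NST}.

Edge boundaries along the process were further studied by Benjamini, Haber,
Krivelevich, and Lubetzky~\cite{BHKL}. The spectral estimates of Hoffman, Kahle,
and Paquette~\cite{HKP} give resilience, through Cheeger's inequality, once $m
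\geq (\frac14 + \eps) n \log n$. They also show that the underlying
concentration of the spectrum fails below $\frac14 n \log n$.

\section{Preliminaries}\label{sec:preliminaries}

For a graph $G$ and a set $X \subseteq V(G)$, let $e_G(X)$ be the number of
edges with both endpoints in $X$, and $\partial_G(X)$ the number with exactly
one. We call $X$ {\em connected} if the induced graph $G[X]$ is connected.
Logarithms are natural.

Both theorems become stronger as $\eps$ decreases. We therefore fix $0 < \eps
\leq 1/4$ and an integer $k \geq 0$, assume that $n$ is large in terms of them,
and put
\[
  \theta = (1 - \eps)^3, \qquad m_0 = \frac{1 + \eps}{6}\, n \log n, \qquad
  d_0 = \Big\lceil \frac{1 + \eps/2}{3} \log n \Big\rceil.
\]
If $H \subseteq G$ and $\deg_H(v) \leq (1/2 - \eps) \deg_G(v)$, then
\begin{equation}\label{eq:ratio}
  \deg_H(v) \leq \frac{1 - 2\eps}{1 + 2\eps} \deg_{G - H}(v)
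  \leq \theta \deg_{G - H}(v),
\end{equation}
because $1 - 2\eps \leq (1 - \eps)^2$ and $(1 + 2\eps)(1 - \eps) \geq 1$.
Summing \eqref{eq:ratio} over a component of $G - H$ leads to the following
notion.

\begin{definition}
  Let $G$ be a graph with $n$ vertices. A set $X \subseteq V(G)$ is {\em loose}
  in $G$ if
  \[
    |X| \leq (1/2 + \eps/4) n \qquad \text{and} \qquad
    \partial_G(X) \leq 2\theta\, e_G(X) + 2k|X|.
  \]
\end{definition}

The terms $\eps/4$ and $2k|X|$ are there only for Theorem~\ref{thm:k-conn}. For
Theorem~\ref{thm:conn} one may take $k = 0$.

We generate the process in the usual way (see, e.g.~\cite{JLR}): give the edges
of $K_n$ independent labels, uniform in $[0, 1]$, and list them in increasing
order of label. Let $G(p)$ be the graph of all edges with label at most $p$. The
number of edges of $G(d_0/n)$ is binomial with mean $(1 + \eps/2 + o(1)) n \log
n / 6$, so by Chebyshev's inequality it is w.h.p.\ less than $m_0$. Hence
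w.h.p.
\begin{equation}\label{eq:coupling}
  \text{every $G_m$ with $m \geq m_0$ equals $G(p)$ for some $p \in [d_0/n, 1]$.}
\end{equation}

We cut $[d_0/n, 1]$ into intervals of length $1/n$. For a set $X$ of vertices, a
set $F$ of edges of $K_n$, and an integer $1 \leq d < n$, let $\cE(X, F, d)$ be
the event that, for some $p \in [d/n, (d + 1)/n]$, the graph $G(p)$ contains $F$
and $X$ is loose in $G(p)$. We bound its probability by the exponential moment
method behind Chernoff's inequality.

\begin{lemma}\label{lem:tail}
  There is a constant $C = C(\eps, k)$ such that if $|X| = s$, $|F| \leq 2s$,
  and $1 \leq d < n$, then
  \[
    \Pr[\cE(X, F, d)] \leq \Big( \frac{2d}{n} \Big)^{|F|}
    \big( C e^{-\gamma_s d} \big)^s, \qquad \text{where} \quad
    \gamma_s =
    \begin{cases}
      1 - \eps/4, & \text{if } s \leq \sqrt{n}, \\
      \eps^3/4, & \text{if } s > \sqrt{n}.
    \end{cases}
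  \]
\end{lemma}
\begin{proof}
  Put $x = s/n$. We may assume that $x \leq 1/2 + \eps/4$, as otherwise $X$ is
  never loose. Among the edges of $K_n$ not in $F$, let $A$ count those inside
  $X$ with label at most $(d + 1)/n$, and let $B$ count those leaving $X$ with
  label at most $d/n$. Then $A$ and $B$ are binomial, independent of each other
  and of the labels on $F$, and
  \[
    2\,\E A \leq dsx + s, \qquad \E B \geq ds(1 - x) - 2s.
  \]
  If $\cE(X, F, d)$ occurs, then all labels on $F$ are at most $(d + 1)/n$,
  which has probability at most $(2d/n)^{|F|}$. Moreover,
  \[
    B \leq 2\theta (A + |F|) + 2ks \leq 2\theta A + t,
    \qquad \text{where } t = (2k + 4)s.
  \]
  By independence it remains to show that $\Pr[B \leq 2\theta A + t] \leq (C
  e^{-\gamma_s d})^s$.

  Let $0 < z < 1$. A binomial variable $Z$ satisfies $\E[y^Z] \leq e^{(y - 1) \E
  Z}$ for all $y > 0$, and Bernoulli's inequality gives $z^{-2\theta} - 1 \leq
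  \theta (z^{-2} - 1) \leq 2\theta (1 - z)/z^2$. Thus, by Markov's inequality,
  \begin{align*}
    \Pr[B \leq 2\theta A + t]
    &\leq z^{-t}\, \E[z^B]\, \E[z^{-2\theta A}] \\
    &\leq z^{-t} \exp\Big( -(1 - z) \Big( \E B - \frac{2\theta}{z^2}\, \E A
      \Big) \Big)
    \leq \big( C_z\, e^{-f(z) d} \big)^s,
  \end{align*}
  where $C_z = z^{-2k - 4} e^{2 + 1/z^2}$ and
  \[
    f(z) = (1 - z) \big( 1 - x - \theta x / z^2 \big).
  \]
  If $s \leq \sqrt{n}$, then $x \leq n^{-1/2}$, so $f(\eps/5) = 1 - \eps/5 -
  o(1) \geq 1 - \eps/4$. For larger $s$ we use $x \leq (2 + \eps)/4$ to get
  $f(1 - \eps) = \eps (1 - (2 - \eps) x) \geq \eps^3/4$. The lemma follows with
  $C = \max\{C_{\eps/5}, C_{1 - \eps}\}$.
\end{proof}

\section{The proof}\label{sec:proof}

The plan is as follows. If the adversary splits a component of $G_m$, then the
smallest piece is connected and loose, and it has at least three vertices. We
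rule out such sets by summing Lemma~\ref{lem:tail} over their spanning trees. At
average degree $d$ the sum is dominated by the sets of size three, which
contribute roughly $n e^{-3d}$. This is the source of the condition $d > \frac13
\log n$, that is, $m > \frac16 n \log n$.

\begin{proposition}\label{prop:no-loose}
  With high probability, no $G_m$ with $m \geq m_0$ has a connected loose set of
  three or more vertices.
\end{proposition}
\begin{proof}
  If \eqref{eq:coupling} holds and such a set exists, then $\cE(V(T), E(T), d)$
  occurs for some $d \geq d_0$ and some tree $T \subseteq K_n$ with $s \geq 3$
  vertices. By Cayley's formula there are $\binom{n}{s} s^{s - 2} \leq (en)^s$
  such trees for each $s$. By Lemma~\ref{lem:tail}, the probability that one of
  these events occurs is at most
  \[
    \sum_{d \geq d_0} \sum_{s \geq 3} (en)^s \Big( \frac{2d}{n} \Big)^{s - 1}
    \big( C e^{-\gamma_s d} \big)^s
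    \leq n \sum_{d \geq d_0} \sum_{s \geq 3}
    \big( 2eCd\, e^{-\gamma_s d} \big)^s.
  \]
  Since $d_0 \to \infty$, we have $2eCd \leq e^{\eps^3 d/20}$ for all $d \geq
  d_0$. Summing geometric series, first in $s$ and then in $d$, we bound the
  right-hand side by
  \[
    n \sum_{d \geq d_0} \Big( \sum_{s \geq 3} e^{-(1 - \eps/3) ds}
    + \sum_{s > \sqrt{n}} e^{-\eps^3 ds/5} \Big)
    \leq 4n e^{-(3 - \eps) d_0} + 4n e^{-\eps^3 d_0 \sqrt{n}/5}.
  \]
  This is $o(1)$, because $(3 - \eps) d_0 \geq (1 - \eps/3)(1 + \eps/2) \log n
  \geq (1 + \eps/8) \log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
  Assume the conclusion of Proposition~\ref{prop:no-loose}. Let $m \geq m_0$,
  let $G$ be any component of $G_m$, and let $H \subseteq G$ satisfy $\deg_H(v)
  \leq (1/2 - \eps) \deg_G(v)$ for all $v$. Suppose that $G - H$ is
  disconnected, and let $X$ be the vertex set of a smallest component of $G -
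  H$. Then $X$ is connected in $G_m$ and $|X| \leq n/2$. Every edge of $G_m$
  leaving $X$ lies in $H$, so \eqref{eq:ratio} gives
  \[
    \partial_{G_m}(X) \leq \sum_{v \in X} \deg_H(v)
    \leq \theta \sum_{v \in X} \deg_{G - H}(v) \leq 2\theta\, e_{G_m}(X).
  \]
  Hence $X$ is loose. As $G$ is connected, some $v \in X$ has $\deg_H(v) \geq
  1$. Then $\deg_{G - H}(v) \geq 1/\theta > 1$ by \eqref{eq:ratio}, so $v$ has
  at least two neighbours in $X$. Thus $|X| \geq 3$, a contradiction.
\end{proof}

We turn to the $k$-core, for which two more kinds of loose sets must be
excluded.

\begin{lemma}\label{lem:core}
  With high probability, for all $m \geq m_0$:
  \begin{enumerate}[(i)]
    \item\label{it:large} $G_m$ has no loose set of size $r = \lfloor \eps n/4
      \rfloor$;
    \item\label{it:triangle} no two vertices of a triangle of $G_m$ form a loose
      set.
  \end{enumerate}
\end{lemma}
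\begin{proof}
  We again combine \eqref{eq:coupling} with Lemma~\ref{lem:tail}. For
  \ref{it:large} take $s = r$ and $F = \varnothing$. For \ref{it:triangle} take
  $s = 2$ and let $F$ be the edge set of the triangle. The two union bounds are
  \[
    n\, 2^n \big( C e^{-\eps^3 d_0/4} \big)^r = o(1)
    \qquad \text{and} \qquad
    \sum_{d \geq d_0} n^3 \Big( \frac{2d}{n} \Big)^3 C^2 e^{-d} = o(1). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k-conn}]
  Assume the conclusions of Proposition~\ref{prop:no-loose} and
  Lemma~\ref{lem:core}. Let $m \geq m_0$, let $G$ be the $k$-core of $G_m$, and
  let $R$ be the set of vertices deleted in forming it. Assign each edge that
  meets $R$ to its first deleted endpoint, so that every vertex of $R$ receives
  fewer than $k$ edges. If $|R| \geq r$, then at most $kr$ edges meet the first
  $r$ deleted vertices, which therefore form a loose set. By
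  Lemma~\ref{lem:core}\ref{it:large} it follows that $|R| < \eps n/4$. In
  particular, $G$ has more than $k$ vertices.

  Let $H \subseteq G$ satisfy $\deg_H(v) \leq (1/2 - \eps) \deg_G(v)$ and
  $\deg_{G - H}(v) \geq k$ for all $v \in V(G)$. Suppose that deleting a set $S$
  of at most $k - 1$ vertices disconnects $G - H$, and let $X$ be the vertex set
  of a smallest remaining component. Let $U$ be the union of the vertex sets of
  those components of $G_m[R]$ that have a neighbour in $X$. Then $Y = X \cup U$
  is connected in $G_m$ and $|Y| \leq (1/2 + \eps/4) n$.

  Every edge that meets $U$ is assigned to a vertex of $U$, so there are at most
  $k|U|$ such edges. Any other edge leaving $Y$ joins $X$ to $V(G) \setminus X$,
  and so it ends in $S$ or lies in $H$. By \eqref{eq:ratio},
  \begin{align*}
    \partial_{G_m}(Y)
    &\leq k|U| + k|X| + \theta \sum_{v \in X} \deg_{G - H}(v) \\
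    &\leq k|Y| + \theta \big( 2 e_{G_m}(X) + k|X| \big)
    \leq 2\theta\, e_{G_m}(Y) + 2k|Y|.
  \end{align*}
  Thus $Y$ is loose, and Proposition~\ref{prop:no-loose} gives $|Y| \leq 2$. On
  the other hand, each vertex of $X$ has at least $k$ neighbours in $X \cup S$.
  Hence $Y = X$ consists of two adjacent vertices, $|S| = k - 1 \geq 1$, and
  both vertices are adjacent to all of $S$. This contradicts
  Lemma~\ref{lem:core}\ref{it:triangle}.
\end{proof}

\end{document}
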